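\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\vol}{vol}

\title[Maier's theorem for linear patterns of primes]
{A short proof of Maier's theorem for linear patterns of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

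\begin{document}

\begin{abstract}
Consider a system of linear forms of finite complexity. The theorem of Green,
Tao and Ziegler counts the points of a large box at which all the forms are
prime. Pandey and Woo showed that this asymptotic fails by a constant factor,
in both directions, on some boxes of side $(\log X)^\lambda$. Their proof
extends the theory of nilsequences along the primes to progressions of large
modulus. We show that no such extension is needed: the result follows from the
statement of the qualitative Green--Tao--Ziegler theorem and two classical
estimates. We place a box at random so that one form shows Maier's
irregularity, while the others behave as they would at a uniformly random point.
\end{abstract}

\maketitle

\section{Introduction}

Cram\'er's model treats the integers $n$ as independently prime with
probability $1/\log n$. It predicts that for $\lambda>2$ the interval
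$[X,X+(\log X)^\lambda]$ always contains about $(\log X)^{\lambda-1}$ primes.
Maier refuted this prediction in 1985.

\begin{thm}[Maier \cite{Maier}]
If $\lambda>1$ and $H=(\log X)^\lambda$, then
\[
\liminf_{X\to\infty}\frac{\pi(X+H)-\pi(X)}{H/\log X}<1<
\limsup_{X\to\infty}\frac{\pi(X+H)-\pi(X)}{H/\log X}.
\]
\end{thm}

Maier's matrix method averages over intervals that start at multiples of a
product $Q$ of small primes. Friedlander and Granville \cite{FG} adapted it to
primes in progressions, Balog and Wooley \cite{BW} to sums of two squares, and
Granville and Soundararajan \cite{GS} to general arithmetic sequences. Pandey
and Woo \cite{PW} treated linear patterns of primes, and our purpose is to give
a simpler proof of their theorem.

We begin with a special case. Let $\mathfrak S(N)$ be the singular series in
Vinogradov's three primes theorem.

\begin{corollary}\label{cor}
Fix $\lambda>0$. Let $N$ be large and odd, $N\ll X\le N/6$, and
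$H=(\log X)^\lambda$. As $x,y$ vary in $[X,2X]$, the ratio
\[
\frac{\#\{p_1\in[x,x+H],\ p_2\in[y,y+H]:\ N-p_1-p_2\text{ prime}\}}
{\mathfrak S(N)H^2/(\log X)^3}
\]
takes a value at least $1+\delta_\lambda^+$ and a value at most
$1-\delta_\lambda^-$, where $\delta_\lambda^\pm>0$ depend only on $\lambda$.
\end{corollary}

In general, let $\Psi=(\psi_1,\dots,\psi_t)$ consist of affine-linear forms
$\psi_i:\Z^d\to\Z$. It has \emph{finite complexity} if the homogeneous parts
$\dot\psi_i$ are nonzero and pairwise non-proportional. It has \emph{size at
most $L$ at scale $X$} if the coefficients of each $\dot\psi_i$ are at most $L$
in absolute value and $|\psi_i(0)|\le LX$. Its local densities are
\[
\beta_p=\Big(\frac p{p-1}\Big)^t\,
\frac{\#\{\bn\in\mathbb F_p^d:\ \psi_i(\bn)\ne0\text{ for all }i\}}{p^d}.
\]
For finite complexity, $\beta_p=1+O_{d,t,L}(p^{-2})$ \cite[Lemma 1.3]{GT}. The
following is the Main Theorem of \cite{GT}, made unconditional by
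\cite{GTmob,GTZ}.

\begin{thm}[Green, Tao and Ziegler]\label{thm:GT}
Let $\Psi$ have finite complexity and size at most $L$ at scale $N$. If
$K\subset[-N,N]^d$ is convex and every $\psi_i$ is positive on $K$, then
\[
\sum_{\bn\in K\cap\Z^d}\prod_{i=1}^t\Lambda(\psi_i(\bn))
=\vol(K)\prod_p\beta_p+o_{d,t,L}(N^d).
\]
\end{thm}

Proper prime powers contribute $o(N^d)$ here and may be discarded. As in
\cite{PW}, we ignore the signs of the forms, and we put
\[
S(\bx)=\#\{\bn\in\Z^d\cap(\bx+[0,H]^d):\ |\psi_i(\bn)|\text{ is prime for all }i\}.
\]
We prove the main theorem of \cite{PW} in the following uniform version.

\begin{thm}\label{thm:main}
For each $\lambda>0$ there are $\delta_\lambda^\pm>0$, depending only on
$\lambda$, with the following property. Let $X\ge X_0(\lambda,d,t,L)$ and
$H=(\log X)^\lambda$. If $\Psi$ has finite complexity and size at most $L$ at
scale $X$, then there are $\bx^\pm\in[X,2X]^d$ with
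\[
S(\bx^+)\ge(1+\delta_\lambda^+)\frac{H^d}{(\log X)^t}\prod_p\beta_p,\qquad
S(\bx^-)\le(1-\delta_\lambda^-)\frac{H^d}{(\log X)^t}\prod_p\beta_p.
\]
\end{thm}

Corollary \ref{cor} is the case $\Psi=(n_1,n_2,N-n_1-n_2)$.

The difficulty is that Maier's modulus $Q$ has size $\exp((\log X)^c)$, so
Theorem \ref{thm:GT} says nothing about a residue class modulo $Q$. Pandey and
Woo therefore prove a version of it in such classes. This takes a quantitative
inverse theorem for the Gowers norms, a new factorization theorem for
nilsequences, Type I and II estimates, and a log-free zero density estimate.
They also need an asymptotic for linear patterns of rough numbers, and the
oscillation of Buchstab's function. Leng's bounds for the Gowers norms of the
primes (\cite{Leng}, see \cite[Proposition 4.6]{MTW}) offer another way to reach
such moduli, but they rest on a deeper quantitative theory of nilsequences.

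We never count prime patterns in a single class modulo $Q$. It is enough that
\emph{one} form be irregular, and this leaves much freedom in placing the box.
Maier's irregularity persists when an interval starts at a residue $a/b$ modulo
$Q$ with $a,b$ small. It also persists when that residue is altered modulo a
small proportion of the primes dividing $Q$. A random residue of this kind has
small Fourier coefficients, and by Cauchy--Schwarz the other forms cannot tell
a sum of several such residues from a uniform one. Besides Theorem
\ref{thm:GT} and the estimates of Chebyshev and Mertens, we quote only the
prime number theorem in progressions and the fundamental lemma of the sieve.

\begin{remark}
Several ingredients are borrowed. The use of fractions $a/b$ to get small
Fourier coefficients is due to Ajtai, Iwaniec, Koml\'os, Pintz and Szemer\'edi
\cite{AIKPS}; see also \cite{RSW}. The analysis of sums of such random variables
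through Gowers norms is due to Bogdanov and Viola \cite{BV}. Moduli made of
primes from a restricted range, omitting a factor of the exceptional conductor,
appear in \cite{GS}. The $W$-trick and Lemma \ref{lem:CS} are from Green and Tao
\cite{GT}.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} produces prime points for every system with
$\prod_p\beta_p>0$, so an input like Theorem \ref{thm:GT} is to be expected. A
remark in \cite{PW} indicates that their method can give deviations that grow
with $t$. We do not recover that refinement, since we bias only one form.
\end{remark}

In \S2 we construct the random box, state two estimates, prove the first, and
deduce Theorem \ref{thm:main}. In \S3 we prove two standard lemmas on sieve
majorants. The second estimate is proved in \S4.

\section{Setup}

\subsection{Notation}
The letter $p$ denotes a prime, $\Omega(q)$ is the number of prime factors of
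$q$, and $e(x)=e^{2\pi ix}$. Fix an integer $k\ge3\lambda$ and put
\[
\sigma=\log\frac{3k+2}{3k+1},\qquad
\kappa_k=e^\sigma\sum_{j=0}^k\frac{(-\sigma)^j}{j!}.
\]
By Taylor's theorem, $\kappa_k>1$ for even $k$ and $\kappa_k<1$ for odd $k$.

Implied constants may depend on $\lambda,k,d,t,L$. We fix $w$ large in terms of
these parameters; implied constants do not depend on $w$ unless so marked. We
take $X$ large in terms of $w$, and $o(1)$ refers to $X\to\infty$ with $w$
fixed. Write
\[
\ell=\log\log X,\qquad W=\prod_{p\le w}p,\qquad
\theta(n)=\frac{\varphi(W)}W\,\one_{n\text{ prime}}\log n\quad(n\ge1).
\]

\subsection{Existence of a good modulus}
We use the prime number theorem in progressions in the form given by the
Landau--Page theorem \cite[Chapters 14 and 20]{Dav}. There are an absolute
$c>0$ and integers $q_1=q_1(Y)$, tending to infinity with $Y$, such that
\begin{equation}\label{eq:PNT}
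\sum_{\substack{p\le x\\ p\equiv a\,(q)}}\log p
=\frac x{\varphi(q)}+O\big(Ye^{-c\sqrt{\log Y}}\big)
\end{equation}
whenever $1\le x\le Y$, $(a,q)=1$, $q\le e^{\sqrt{\log Y}}$ and $q_1\nmid q$.
Take $Y=X\log X$ and
\[
y=H^{1/(k+2/3)},\qquad z=H^{1/(k+1/3)}\le(\log X)^{1/3}.
\]
Let $Q$ be the product of the primes in $(y,z]$, except that if $q_1$ has prime
factors in this range we omit one of them. Then for any fixed $D\ge1$ we have
$q_1\nmid DQ$ once $X$ is large: either the omitted prime divides $q_1$ and not
$DQ$, or $(q_1,Q)=1$ and $q_1>D$. The estimates of Chebyshev and Mertens give
\begin{equation}\label{eq:Q}
\log Q\ll(\log X)^{1/3},\qquad \sum_{p\mid Q}\frac1p=\sigma+o(1),\qquad
\frac Q{\varphi(Q)}=e^\sigma+o(1).
\end{equation}

\subsection{A random box}
The \emph{bias} of a random residue $u$ modulo $Q$ is
$\max_{Q\nmid\xi}|\E\,e(\xi u/Q)|$. Make the following independent choices. Let
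$a$ be a uniform integer in $[1,\ell^5]$ and $b$ a uniform prime in
$[2,\ell^4]$. Let $\zeta\in\Z/Q\Z$ have independent components modulo the primes
$p\mid Q$, each drawn uniformly with probability $1/\ell$ and otherwise set to
zero. Since $b<y$, it has an inverse $\bar b$ modulo $Q$.

\begin{lemma}\label{lem:bias}
The residue $u=a\bar b+\zeta$ has bias $o(1)$.
\end{lemma}

\begin{proof}
Write $\xi/Q\equiv r/q\pmod 1$ in lowest terms, with $0<|r|\le q/2$. Then
\[
\E\,e(ru/q)=(1-1/\ell)^{\Omega(q)}\,\E\,e(ra\bar b/q).
\]
If $\Omega(q)\ge\ell^2$, the first factor is at most $e^{-\ell}$. Otherwise
$\log q\le\ell^3$, so $r$ has $O(\ell^3)$ prime factors and
$\PP(b\mid r)=o(1)$. Fix $b\nmid r$, and let $s$ be the residue of $r\bar b$
modulo $q$ of least absolute value. Then $bs\equiv r\pmod q$ and $bs\ne r$, so
$|s|/q\ge1/(2b)$. Summing the geometric series, the average of $e(as/q)$ over
$a$ is $O(b/\ell^5)=o(1)$.
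\end{proof}

By finite complexity, there are $\bv_0,\dots,\bv_t\in\Z^d$ of size $O(1)$ such
that
\[
c_{ij}:=\dot\psi_i(\bv_j)\quad\text{vanishes if and only if }i=j
\qquad(1\le i\le t,\ 0\le j\le t).
\]
Indeed, take $\bv_0$ generic, and $\bv_j$ generic in $\ker\dot\psi_j$ for
$j\ge1$. Put $C=\sum_{i,j}|c_{ij}|+\sum_j\|\bv_j\|_\infty$. We may assume that
$w\ge C$.

Each slab $|\psi_i|\le3\eta X$ meets $[5X/4,7X/4]^d$ in volume $O(\eta X^d)$. So
for a small constant $\eta=\eta(d,t)<1/5$, some point of this cube avoids all the
slabs. The nonzero coefficients of $\dot\psi_1$ are coprime to $Q$, so within
distance $O(Q)$ of that point there is $\bx_0\in\Z^d$ with
\[
Q\mid\psi_1(\bx_0),\qquad |\psi_i(\bx_0)|\ge2\eta X\quad(1\le i\le t).
\]
Changing the sign of a form affects neither $S$ nor $\beta_p$, so we assume
that every $\psi_i(\bx_0)$ is positive.

Let $M$ be the largest multiple of $Q$ not exceeding $\eta X/(CW)$. Choose
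independent integers $m_0,\dots,m_t$ as follows. First choose a residue $u_j$
modulo $Q$: let $u_1$ be uniform, and for $j\ne1$ let
$u_j=a_j\bar b_j+\zeta_j$ be a copy of $u$. Then let $m_j$ be uniform among the
integers of $[0,M)$ congruent to $u_j$. The corner of our box is
\[
\bx=\bx_0+W\sum_{j=0}^tm_j\bv_j\in[X,2X]^d.
\]
For $\bh\in\Z^d\cap[0,H]^d$, write $n_i=\psi_i(\bx_0+\bh)$. Then
\begin{equation}\label{eq:forms}
\psi_i(\bx+\bh)=n_i+W\sum_{j\ne i}c_{ij}m_j.
\end{equation}
The numbers $n_i+Wn$ with $|n|\le CM$, which include \eqref{eq:forms}, are
positive and of order $X$. Call $\bh$ \emph{admissible} if $(n_i,W)=1$ for all
$i$.

\subsection{Main estimates}
The first estimate says that $\psi_1$ is prime with the wrong frequency. The
second says that the other forms do nothing to compensate.

\begin{proposition}\label{prop:one}
If $\bh$ is a uniformly random admissible point, independent of $\bx$, then
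$\E\,\theta(\psi_1(\bx+\bh))=\kappa_k+o(1)$.
\end{proposition}

\begin{proposition}\label{prop:rest}
Let $\alpha=2^{-t-2}$. For every admissible $\bh$,
\[
\E\prod_{i=1}^t\theta(\psi_i(\bx+\bh))=\E\,\theta(\psi_1(\bx+\bh))+O(w^{-\alpha}).
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Fix $\bh$, $u_0$ and $m_1,\dots,m_t$. Then $\psi_1(\bx+\bh)$ is uniform on $M/Q$
consecutive terms of a progression of difference $|c_{10}|WQ$. The terms are
coprime to $W$, and every prime factor of $c_{10}$ divides $W$. If the terms are
also coprime to $Q$, then \eqref{eq:PNT} and \eqref{eq:Q} show that $\theta$ has
mean $Q/\varphi(Q)+o(1)=e^\sigma+o(1)$ on them. Otherwise none of them is prime.
So it suffices to show that
\begin{equation}\label{eq:coprime}
\PP\big((\psi_1(\bx+\bh),Q)=1\big)=\sum_{j=0}^k\frac{(-\sigma)^j}{j!}+o(1).
\end{equation}

We clear denominators with $B=\prod_{j\ne1}b_j$, which is coprime to $Q$. As
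$Q\mid\psi_1(\bx_0)$, we have $B\psi_1(\bx+\bh)\equiv n+\zeta'\pmod Q$, where
\[
n=B\dot\psi_1(\bh)+W\sum_{j\ne1}c_{1j}a_j\frac B{b_j}\in\Z,\qquad
\zeta'=BW\sum_{j\ne1}c_{1j}\zeta_j.
\]
Condition on the $a_j$ and $b_j$, on $\bh$ modulo $W$, and on all coordinates of
$\bh$ except one that occurs in $\dot\psi_1$. Now $n$ is independent of
$\zeta'$, and is uniform on a progression of $H/W+O(1)$ terms with difference
coprime to $Q$.

For $p\mid Q$ we have $\PP(p\nmid\zeta')\le t/\ell$, and given $\zeta'$ each of
$n$ and $n+\zeta'$ is divisible by $p$ with probability at most $2/p$. Hence
replacing $n+\zeta'$ by $n$ changes the probability in \eqref{eq:coprime} by at
most $\sum_{p\mid Q}4t/(\ell p)=o(1)$.

Finally, $|n|\le H^{1+o(1)}<y^{k+1}$, so a nonzero $n$ is divisible by at most
$k$ prime factors of $Q$. Therefore
\[
\one_{(n,Q)=1}=\sum_{q\mid Q,\ \Omega(q)\le k}\mu(q)\one_{q\mid n}+O(z^k\one_{n=0}),
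\]
and the sum has at most $z^k$ terms. Taking expectations,
\[
\PP((n,Q)=1)=\sum_{q\mid Q,\ \Omega(q)\le k}\frac{\mu(q)}q+O\Big(\frac{z^kW}H\Big).
\]
The error is $o(1)$. The terms with $\Omega(q)=j$ sum to $(-\sigma)^j/j!+o(1)$,
by \eqref{eq:Q} and because $\sum_{p\mid Q}p^{-2}=o(1)$. This proves
\eqref{eq:coprime}.
\end{proof}

\subsection{Proof of main theorem}
Assume Proposition \ref{prop:rest}. By \eqref{eq:forms}, the point $\bx+\bh$ can
contribute to $S(\bx)$ only if $\bh$ is admissible. By the Chinese remainder
theorem, the number of admissible $\bh$ is
\[
(1+o(1))H^d\Big(\frac{\varphi(W)}W\Big)^t\prod_{p\le w}\beta_p
=(1+O(1/w))H^d\Big(\frac{\varphi(W)}W\Big)^t\prod_p\beta_p.
\]
Since $\log\psi_i(\bx+\bh)\sim\log X$, the two propositions give
\[
\E\,S(\bx)=\big(\kappa_k+O(w^{-\alpha})\big)\frac{H^d}{(\log X)^t}\prod_p\beta_p.
\]
Take $w$ so large that the term $O(w^{-\alpha})$ is at most
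$\frac12|\kappa_k-1|$ in absolute value. Some value of $S(\bx)$ is at least the
mean, and some value is at most the mean. The least even $k\ge3\lambda$ therefore
gives $\bx^+$, and the least odd $k\ge3\lambda$ gives $\bx^-$, in each case with
$\delta_\lambda^\pm=\frac12|\kappa_k-1|$. \qed

\section{A majorant and the Cauchy--Schwarz inequality}

\subsection{The majorant}
Let $Z=X^{1/(10\log w)}$, let $\mathcal S$ be the set of primes $p<Z$ not
dividing $WQ$, and put
\[
\nu^*(n)=\prod_{p\in\mathcal S}\frac p{p-1}\one_{p\nmid n},\qquad
\nu=\frac{1+\nu^*}2.
\]
At a prime $n\asymp X$ we have
$\nu^*(n)\ge\frac{\varphi(W)}W\frac{\varphi(Q)}Q\log Z$. So by \eqref{eq:Q} there
is $A\ll\log w$ with
\begin{equation}\label{eq:major}
1+\theta(n)\le A\nu(n)\qquad\text{for all positive }n\asymp X.
\end{equation}

\begin{lemma}\label{lem:sieve}
Let $\rho_1,\dots,\rho_T:\Z^D\to\Z$ be nonzero, pairwise non-proportional linear
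forms, where $T$, $D$ and the coefficients are $O(1)$. Let $\br$ be uniform on
the points of one residue class modulo $Q$ in a box with sides at least
$X^{1/2}$. Then, uniformly in the integers $l_1,\dots,l_T$,
\[
\E\prod_{i=1}^T\nu(l_i+W\rho_i(\br))=1+O(1/w).
\]
\end{lemma}

\begin{proof}
After expanding the product, it suffices to treat $\nu^*$. Let
$F=\prod_i(l_i+W\rho_i(\br))$. For $q$ a product of distinct primes of
$\mathcal S$, let $g(q)$ be the proportion of $(\Z/q\Z)^D$ on which $F$
vanishes. Then $g$ is multiplicative. As $w$ is large, the forms $W\rho_i$ remain
nonzero and pairwise non-proportional modulo each $p\in\mathcal S$, so
\[
T/p-O(p^{-2})\le g(p)\le T/p\le1/2.
\]
Under this upper bound on $g$, the fundamental lemma of the sieve
\cite[Theorem 6.9]{FI} states that for $s\ge9T+1$,
\begin{multline*}
\PP(p\nmid F\text{ for all }p\in\mathcal S)\\
=(1+O(e^{-s}))\prod_{p\in\mathcal S}(1-g(p))
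+O\Big(\sum_{q\le Z^s}|\PP(q\mid F)-g(q)|\Big).
\end{multline*}
Take $s=\log w$, so that $Z^s=X^{1/10}$. Since $(q,Q)=1$, the law of $\br$ modulo
$q$ is within $O(qQX^{-1/2})$ of uniform in total variation. The last sum is
therefore $O(X^{-1/5})$. Now multiply by
$\prod_{p\in\mathcal S}(1-1/p)^{-T}\ll(\log X)^T$, and use
$(1-g(p))(1-1/p)^{-T}=1+O(p^{-2})$.
\end{proof}

\subsection{The generalized von Neumann inequality}
Let $\bmm=(m_0,\dots,m_t)$, and take two independent copies $m_j^0,m_j^1$ of each
$m_j$. If a function $f_j$ of $\bmm$ does not depend on $m_j$, we write
$f_j(\bmm^\omega)$ for its value at $(m_l^{\omega_l})_{l\ne j}$. Here $\omega$
runs over the $2^t$ ways to choose a copy of each variable other than $m_j$. The
next lemma is a form of the weighted inequality in \cite[Appendix B]{GT}.

\begin{lemma}\label{lem:CS}
For $0\le j\le t$, let $f_j,\nu_j$ be real functions of $\bmm$ that do not depend
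on $m_j$, with $|f_j|\le\nu_j$. Suppose that the product of the
$\nu_j(\bmm^\omega)$ over any set of pairs $(j,\omega)$ has mean
$1+O(\varepsilon)$, where $0<\varepsilon\le1$. Then for each $i$,
\[
\Big|\E\prod_{j=0}^tf_j(\bmm)\Big|^{2^t}
\ll\Big|\E\prod_\omega f_i(\bmm^\omega)\Big|+\varepsilon^{1/2}.
\]
\end{lemma}

\begin{proof}
We use only the independence of the $m_j$, so we may assume that $i=t$. For
$0\le r\le t$ let
\[
I_r=\E\prod_{j<r}\prod_\omega\nu_j(\bmm^\omega)\prod_{j\ge r}\prod_\omega f_j(\bmm^\omega),
\]
where $\omega$ is restricted by $\omega_l=0$ for $l\ge r$. Thus
$I_0=\E\prod_jf_j$. With the same restriction, put
$F_r=\prod_\omega f_r(\bmm^\omega)$ and $F_r^*=\prod_\omega\nu_r(\bmm^\omega)$.
These do not depend on $m_r^0$. Hence $I_r=\E F_rV_r$, where $V_r$ is the average
over $m_r^0$ of the product of the remaining factors. For $r<t$, Cauchy--Schwarz
gives
\[
I_r^2\le\E F_r^*\cdot\E F_r^*V_r^2=\E F_r^*\cdot I_{r+1}\ll I_{r+1}.
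\]
So $|I_0|^{2^t}\ll I_t$. Only the $\nu_j$ occur in $V_t$, so by hypothesis
$\E F_t^*V_t^n=1+O(\varepsilon)$ for $n=0,1,2$. Hence
\[
|I_t-\E F_t|^2\le\E F_t^*\cdot\E F_t^*(V_t-1)^2\ll\varepsilon.\qedhere
\]
\end{proof}

\section{Linear patterns along residues of small bias}

\subsection{Gowers norms with restricted differences}
Let $G=\Z/N\Z$ with $Q\mid N$, and let $f:G\to\R$. For $\ba\in(\Z/Q\Z)^t$ put
\[
\Theta(\ba)=\E_{n\in G}\ \E_{\bs\in G^t,\ \bs\equiv\ba\,(Q)}
\prod_{\omega\in\{0,1\}^t}f(n+\omega\cdot\bs).
\]
The average of $\Theta$ over all $\ba$ is $\|f\|_{U^t(G)}^{2^t}$, by the
definition of the Gowers norm. The following observation takes the place of a
Green--Tao theorem modulo $Q$.

\begin{lemma}\label{lem:swap}
If $\ba$ is random, with independent coordinates of bias at most $\varepsilon$,
then
\[
\big|\E\,\Theta(\ba)-\|f\|_{U^t(G)}^{2^t}\big|\le t\varepsilon\max|\Theta|.
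\]
\end{lemma}

\begin{proof}
For fixed $s_2,\dots,s_t$, the product in $\Theta$ has the form $F(n)F(n+s_1)$
with $F$ real, and
\[
\E_{n}\,\E_{s_1\equiv a_1(Q)}F(n)F(n+s_1)
=\sum_{\xi\bmod Q}\big|\E_nF(n)e(-\xi n/Q)\big|^2e(\xi a_1/Q).
\]
So $\Theta$, as a function of $a_1$, has nonnegative Fourier coefficients. Their
sum is $\Theta(0,a_2,\dots,a_t)$. Replacing $a_1$ by a uniform residue therefore
changes $\E\,\Theta(\ba)$ by at most $\varepsilon\max|\Theta|$. Do the same for
each coordinate in turn.
\end{proof}

\begin{lemma}\label{lem:box}
Let $\bh$ be admissible, let $2\le i\le t$, and put $f(n)=\theta(n_i+Wn)-1$ for
$|n|\le CM$. Then
\[
0\le\E\prod_\omega f\Big(\sum_{j\ne i}c_{ij}m_j^{\omega_j}\Big)\ll\frac1w.
\]
\end{lemma}

\begin{proof}
Call this average $\mathcal B$. Take $N=5CM$, and regard $f$ as a function on
$G=\Z/N\Z$ that vanishes outside $[-CM,CM]$.

We first spread the variables over $G$. Let $g_j$ be uniform among the elements
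of $G$ congruent to the random residue $c_{ij}u_j$ modulo $Q$. Multiplication by
$c_{ij}$ maps $[0,M)$ injectively to $G$, so the law of $c_{ij}m_j$ is pointwise
at most $N/M=5C$ times the law of $g_j$. If we fix the two copies of one
variable, the remaining average in $\mathcal B$ is nonnegative, because
averaging over the two copies of a second variable gives a square. So
$\mathcal B\ge0$, and we may replace the laws one at a time to get
\[
\mathcal B\le(5C)^{2t}\,\E\prod_\omega f\Big(\sum_{j\ne i}g_j^{\omega_j}\Big).
\]
Put $n=\sum_{j\ne i}g_j^0$ and $s_j=g_j^1-g_j^0$. As $g_1^0$ and $g_1^1$ are
uniform on $G$, the element $n$ is uniform and independent of $\bs$. Given the
residues $u_j^0,u_j^1$, the $s_j$ are independent and uniform in the classes
$c_{ij}(u_j^1-u_j^0)$ modulo $Q$. These classes are independent, and have bias
$o(1)$ by Lemma \ref{lem:bias}, since $(c_{ij},Q)=1$. Lemma \ref{lem:swap} gives
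\begin{equation}\label{eq:box}
\mathcal B\ll\|f\|_{U^t(G)}^{2^t}+o(1)\max|\Theta|.
\end{equation}

Since $N>4CM$, a congruence $x_1+x_2\equiv x_3+x_4\pmod N$ between integers of
$[-CM,CM]$ is an equality. So the sums defining $\Theta$ and
$\|f\|_{U^t(G)}$ may be taken over the integer points of the convex body
\[
K=\{(n,\bs)\in\R^{t+1}:\ |n+\omega\cdot\bs|\le CM\text{ for all }\omega\}
\subset(-N/2,N/2]^{t+1}.
\]
To bound $\Theta$, apply \eqref{eq:major} and then extend the sum from $K$ to
this cube. Lemma \ref{lem:sieve}, used in each class of $n$ modulo $Q$, gives
$\max|\Theta|\ll A^{2^t}$. The last term of \eqref{eq:box} is therefore $o(1)$.

For $V\subset\{0,1\}^t$, the forms $n_i+W(n+\omega\cdot\bs)$ with $\omega\in V$
are positive on $K$. They make up a system of finite complexity and of size
$O_w(1)$ at scale $N$. Its local density at $p$ is $(p/(p-1))^{|V|}$ for
$p\le w$, as $(n_i,W)=1$, and is $1+O(p^{-2})$ for $p>w$. By Theorem
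\ref{thm:GT},
\[
\sum_{(n,\bs)\in K\cap\Z^{t+1}}\ \prod_{\omega\in V}\theta\big(n_i+W(n+\omega\cdot\bs)\big)
=\vol(K)+O(N^{t+1}/w).
\]
When we sum over $V$ with signs $(-1)^{|V|}$, the main terms cancel, and we
obtain $\|f\|_{U^t(G)}^{2^t}\ll1/w$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rest}}
Write $\theta_i=\theta(\psi_i(\bx+\bh))$. Then
\[
\theta_1\cdots\theta_t-\theta_1=\sum_{i=2}^t\theta_1\cdots\theta_{i-1}(\theta_i-1).
\]
Fix $2\le i\le t$. We apply Lemma \ref{lem:CS} with $f_0=\nu_0=1$, with
$\nu_j=\nu(\psi_j(\bx+\bh))$ for $j\ge1$, and with
\[
(f_1,\dots,f_t)=A^{-1}(\theta_1,\dots,\theta_{i-1},\theta_i-1,1,\dots,1).
\]
By \eqref{eq:forms}, $f_j$ and $\nu_j$ do not depend on $m_j$. By
\eqref{eq:major}, $|f_j|\le\nu_j$.

To check the remaining hypothesis, condition on the residues modulo $Q$ of all
$2t+2$ variables $m_l^0,m_l^1$. The vector of these variables is then uniform on
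a residue class in $[0,M)^{2t+2}$. For distinct pairs $(j,\omega)$ with $j\ge1$,
the forms $\sum_{l\ne j}c_{jl}m_l^{\omega_l}$ involve distinct nonempty sets of
variables, so they are pairwise non-proportional. Lemma \ref{lem:sieve} thus
gives the hypothesis with $\varepsilon=1/w$. Lemmas \ref{lem:CS} and
\ref{lem:box} now yield
\[
\big|\E\,\theta_1\cdots\theta_{i-1}(\theta_i-1)\big|
\ll A^tw^{-2^{-t-1}}\ll w^{-\alpha}.
\]
Summing over $i$ proves the proposition, and with it Theorem \ref{thm:main}. \qed

\end{document}
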